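\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\remark}{\medskip\noindent\textbf{Remark. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{\textbf{Covering in the randomized Littlewood problem:\\
an exact criterion and the optimal constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the randomized Littlewood problem of Haynes and Koivusalo, in which
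each denominator $n$ carries an independent uniform shift $\gamma_n$. For every
dimension $d\ge2$ and every non-increasing approximation function, we give an
integral test that decides whether almost surely all points of the torus have
infinitely many approximations. In the plane we deduce that the maximum over $x$
of $\liminf n\log n\,\|nx_1-\gamma_{n,1}\|\,\|nx_2-\gamma_{n,2}\|$ is almost
surely $1/(4\log(4/3))$. The best earlier result was the upper bound $1$. We also
find this constant in all dimensions, settle the critical case, and compute the
Hausdorff dimension of the level sets.
\end{abstract}

\section{Introduction}

This paper concerns a random covering problem that serves as a model for
Littlewood's conjecture. We begin with an informal account of the model and of
our results. The precise statements are in Section~\ref{s.prelim}.

Write $\|t\|$ for the distance from $t$ to the nearest integer. Littlewood's
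conjecture says that $\liminf_n n\|nx_1\|\|nx_2\|=0$ for all real $x_1,x_2$.
Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the exceptions form a
set of Hausdorff dimension zero. By a theorem of Gallagher \cite{Gal}, an extra
factor $(\log n)^2$ can be inserted for almost every pair. Badziahin and Velani
\cite{BV} conjectured that the correct factor for \emph{all} pairs is $\log n$:
the set where $\liminf_n n(\log n)^\lambda\|nx_1\|\|nx_2\|>0$ should be empty for
$\lambda<1$ and have full dimension for $\lambda\ge 1$. Badziahin \cite{Bad}
obtained full dimension for the factor $\log n\log\log n$.

These questions ask whether the plane is covered by certain crosses, bounded by
hyperbolas and centred at the rational points. Haynes and Koivusalo \cite{HK}
translated the crosses with denominator $n$ by a uniform random vector,
independently for each $n$. They proved that almost surely
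\begin{equation}\label{e.HK}
\liminf_{n\to\infty}\,n\log n\,\|nx_1-\gamma_{n,1}\|\,\|nx_2-\gamma_{n,2}\|\le1
\quad\text{for all }x\in\R^2 .
\end{equation}
This was derived from a sufficient condition for covering with a decreasing
approximation function $\psi$. Their paper has no result in the opposite
direction, and we know of no later one. Thus three questions remained: whether
$\log n$ is the right order in \eqref{e.HK}, what the best constant is, and which
functions $\psi$ give a covering.

We answer these questions in every dimension $d\ge2$. Our main result,
Theorem~\ref{t.main}, is a necessary and sufficient condition for covering, valid
for all non-increasing $\psi$. In Theorem~\ref{t.const} we use it to show that
the best constant in \eqref{e.HK} is $1/(4\log(4/3))=0.869\ldots$, and that this
value is attained. We also compute the dimension of the set on which the lower
limit takes a given value. In particular, both halves of the Badziahin--Velani
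conjecture hold in the random model. We make no claim about the deterministic
conjectures. The test is precise enough to locate the transition two orders
beyond the constant, see Theorem~\ref{t.fine}.

For the covering half of Theorem~\ref{t.main}, we replace the random sets one at
a time by unions of independent dyadic boxes. The key step,
Lemma~\ref{l.compare}, shows that this increases the covering probability by at
most a summable error. It needs only a lower bound for the probability that one
random set contains a given box. The new model is a percolation on a product of
$d$ trees, and we estimate its survival probability with Cairoli's maximal
inequality \cite{Cai}. For one tree, such estimates are due to Lyons \cite{Lyo}.
Our use of the maximal inequality follows the approach to hitting probabilities
in Khoshnevisan's book \cite{Kho}, and comparisons of continuum models with
percolation on trees appear in the work of Peres \cite{Per}. The other half of
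the theorem uses the second moment method of Billard \cite{Bil} and Kahane
\cite{KahBook}. Here the periodicity of the sets creates correlations between
points whose difference is close to a rational number. We control these by a
Brjuno sum.

Some comments on the history of random covering are in order. Dvoretzky
\cite{Dvo} asked when independent uniform arcs of lengths
$l_1\ge l_2\ge\cdots$ cover the circle, and Shepp \cite{She} showed that this
happens exactly when $\sum n^{-2}\exp(l_1+\dots+l_n)=\infty$. Kahane
\cite{Kah90} treated compact subsets of the circle and, in higher dimensions,
homothetic simplices. Recently, Anttila and Myllyoja \cite{AM} dealt with general
distributions of the centres on the line, and Zhou \cite{Zho} found the exact
criterion for Euclidean balls. These criteria do not apply to our sets, which are
periodic and not convex, and whose arms have all aspect ratios. Closer to our
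setting, Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ} studied
$\|n\alpha\|\,\|X_n-\delta\|$ for a fixed badly approximable $\alpha$ and
independent uniform $X_n$. For the resulting covering problem in the single
variable $\delta$, they gave sufficient conditions for covering and for
non-covering that differ in the value of a constant.

Section~\ref{s.prelim} defines the model and states the theorems.
Section~\ref{s.aux} collects estimates on volumes and continued fractions.
Theorem~\ref{t.main} is proved in Section~\ref{s.main}, and
Theorems~\ref{t.const} and~\ref{t.fine} are proved in Section~\ref{s.const}.

Our notation is as follows. We put $\T=\R/\Z$ and $\N_0=\N\cup\{0\}$. Lebesgue
measure is written $|A|$, cardinality $\#A$, and Hausdorff dimension $\dim A$.
For $u\in\R^d$, let $u_{\min}$ and $u_{\max}$ be its least and greatest
coordinates, let $|u|=\max_i|u_i|$, and let $\sigma(u)=u_1+\dots+u_d$. We put
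$\one=(1,\dots,1)$. Inequalities between vectors, and the expressions $2^{-u}$
and $\e^{-u}$, are understood coordinatewise.

The letters $c,C$ stand for positive finite constants which may depend on $d$ and
$\psi$, and which may differ between occurrences. The same holds for the
constants implicit in $O(\cdot)$ and $\asymp$. The constant $C_1$ keeps its value
once it has been defined.

\section{Preliminaries}\label{s.prelim}

\subsection{The model}

Fix $d\ge2$, and let $\gamma_1,\gamma_2,\dots$ be independent and uniform on
$\T^d$. Given $\psi:\N\to[0,\infty)$, consider the random open sets
\[
E_n=\Big\{x\in\T^d:\ \prod_{i=1}^d\|nx_i-\gamma_{n,i}\|<\psi(n)\Big\}.
\]
The \emph{uncovered set} $\U(\psi)$ consists of the points that lie in only
finitely many $E_n$. By compactness, $\U(\psi)=\emptyset$ if and only if for
every $N$ finitely many of the sets $E_n$, $n\ge N$, cover $\T^d$. So this is a
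measurable event.

If $w$ is uniform on $\T$, then $2\|w\|$ is uniform on $[0,1]$. We therefore put
$\Psi_n=2^d\psi(n)$ and, for $\delta\ge0$ and $y\in[0,\infty)^d$,
\begin{equation}\label{e.v}
v(\delta,y)=\big|\{z\in[0,1]^d:\ z\ge y,\ z_1\cdots z_d<\delta\}\big| .
\end{equation}
Then $p_n:=v(\Psi_n,0)$ equals $\Pm(x\in E_n)$ for every $x$. Define
\begin{equation}\label{e.Phi}
\Phi(h)=\sum_{n\ge1}v(\Psi_n,nh),\qquad
I_s(\psi)=\int_{(0,1]^d}|h|^{-s}\,\e^{\Phi(h)}\id h\qquad(0\le s<d).
\end{equation}
Only the terms with $n\le1/|h|$ contribute to $\Phi(h)$, and $\Phi$ is
non-increasing in each coordinate. Changing finitely many values of $\psi$ does
not affect $\U(\psi)$ and changes $\Phi$ by a bounded amount. We may thus specify
$\psi(n)$ for large $n$ only.

\subsection{Results for general approximation functions}

Our main result is the following test.

\begin{thm}\label{t.main}
Let $d\ge2$ and let $\psi$ be eventually non-increasing. Then
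\[
\Pm\big(\U(\psi)=\emptyset\big)=
\begin{cases}
1&\text{if }\int_{(0,1]^d}\e^{\Phi(h)}\id h=\infty,\\[2pt]
0&\text{if }\int_{(0,1]^d}\e^{\Phi(h)}\id h<\infty .
\end{cases}
\]
\end{thm}

\remark Shepp's condition is equivalent to
$\int_0^1\exp\big(\sum_n(l_n-h)_+\big)\id h=\infty$, and for small $h$ the term
$(l_n-h)_+$ is the probability that the $n$th arc contains a given interval of
length $h$. The term $v(\Psi_n,nh)$ plays the same part for a box with sides
$h_1,\dots,h_d$, see Lemma~\ref{l.box}.

\subsection{Results at the logarithmic rate}

For $x\in\T^d$ let
\[
L(x)=\liminf_{n\to\infty}\,n(\log n)^{d-1}\prod_{i=1}^d\|nx_i-\gamma_{n,i}\|,
\]
and define $\kappa_d$ by
\begin{equation}\label{e.kappa}
\frac1{\kappa_d}=\frac{2^d}{(d-2)!}\sum_{k=1}^d(-1)^{k-1}\binom{d-1}{k-1}
(k+1)^{d-2}\log\Big(1+\frac1k\Big).
\end{equation}
For instance,
\[
\kappa_2=\frac1{4\log(4/3)},\qquad \kappa_3=\frac1{16\log(256/243)} .
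\]

\begin{thm}\label{t.const}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Almost surely, for every $x\in\T^d$ there are infinitely many $n$ with
\[
n(\log n)^{d-1}\prod_{i=1}^d\|nx_i-\gamma_{n,i}\|<\kappa_d .
\]
\item[(ii)] For each $a\in[0,\kappa_d]$, almost surely the set $\{x:L(x)=a\}$ is
non-empty and has Hausdorff dimension $d(1-a/\kappa_d)$.
\end{enumerate}
In particular, $\max_xL(x)=\kappa_d$ almost surely.
\end{thm}

In the plane, we also work out the finer form of the transition.

\begin{thm}\label{t.fine}
Let $d=2$ and $b\in\R$. The probability that, for every $x\in\T^2$,
\[
\|nx_1-\gamma_{n,1}\|\,\|nx_2-\gamma_{n,2}\|<
\frac{\kappa_2}{n(\log n+\log\log n+b)}\quad\text{for infinitely many }n
\]
is $1$ if $b\le\frac72\log\frac43+\log\log\frac43$, and $0$ otherwise.
\end{thm}

\remark The improvement from $1$ to $\kappa_2$ has a simple geometric source. For
a square of side $\e^{-t}$, the proof of \eqref{e.HK} uses the denominators up to
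about $\e^{t/2}$, for which even the ends of the arms of a cross are thicker than
the square. The middle of a cross can still contain the square for $n$ up to
about $\e^{2t/3}$.

\section{Preliminary results}\label{s.aux}

Let $\pi_k(\delta)=|\{z\in[0,1]^k:z_1\cdots z_k<\delta\}|$, so that
$p_n=\pi_d(\Psi_n)$. Minus the logarithm of a product of $k$ independent uniform
variables has a gamma distribution. Hence, for $0<\delta\le1$,
\begin{equation}\label{e.pi}
\delta\le\pi_k(\delta)=\delta\sum_{j=0}^{k-1}\frac{\log^j(1/\delta)}{j!}
\le\delta\big(1+\log(1/\delta)\big)^{k-1}.
\end{equation}
It is immediate from \eqref{e.v} that
\begin{equation}\label{e.lip}
0\le v(\delta,y')-v(\delta,y)\le\sigma(y-y')\qquad\text{for }y'\le y .
\end{equation}
The monotonicity of $\Phi$ gives
\begin{equation}\label{e.point}
I_0(\psi)\ge h_1\cdots h_d\,\e^{\Phi(h)}\qquad\text{for all }h\in(0,1]^d .
\end{equation}
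Splitting the integral over the cells $2^{-k}<h\le2^{\one-k}$, or over the cells
$2^{-k-\one}<h\le2^{-k}$, it also gives
\begin{equation}\label{e.dyadic}
I_s(\psi)\le\sum_{k\in\N_0^d}2^{\,sk_{\min}-\sigma(k)}\,\e^{\Phi(2^{-k})}
\le2^dI_s(\psi).
\end{equation}
Finally, \eqref{e.lip} with $y'=0$ shows that for $M\in\N$,
\begin{equation}\label{e.sum}
\sum_{n\le M}p_n\le\Phi(M^{-2}\one)+d .
\end{equation}

\begin{lem}\label{l.box}
If $D$ is a closed axis-parallel box with side lengths $h_1,\dots,h_d$, then
$\Pm(D\subset E_n)\ge v(\Psi_n,nh)$.
\end{lem}

\begin{proof}
Let $x$ be the centre of $D$ and put $z_i=2\|nx_i-\gamma_{n,i}\|+nh_i$. The $z_i$
are independent, and $z_i$ is uniform on $[nh_i,nh_i+1]$. Every $x'\in D$
satisfies $2\|nx_i'-\gamma_{n,i}\|\le z_i$. So $D\subset E_n$ whenever
$z_1\cdots z_d<\Psi_n$, and this has probability at least $v(\Psi_n,nh)$.
\end{proof}

We turn to the probability of covering two points. For $y\in\T^d$ let
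\[
H_\delta=\Big\{w\in\T^d:\prod_{i=1}^d2\|w_i\|<\delta\Big\},\qquad
G(\delta,y)=|H_\delta\cap(H_\delta-y)| .
\]
Then $\Pm(x\in E_n,\ x+h\in E_n)=G(\Psi_n,nh)\le p_n$. Put
$\chi(\delta)=\delta(1+\log(1/\delta))^{d-2}$, which is smaller than
$\pi_d(\delta)$ by a logarithmic factor as $\delta\to0$.

\begin{lem}\label{l.overlap}
Let $0<\delta<1$, $y\in\T^d$ and $\eta_i=\|y_i\|$. Then
\begin{enumerate}
\item[(a)] $G(\delta,y)\le v(\delta,\eta)+\sum_i\min\{\eta_i,\chi(\delta)\}$;
\item[(b)] $G(\delta,y)\le\chi(\delta)\big(d+\log(1/\eta_i)\big)$ for each $i$;
\item[(c)] $G(\delta,y)\le d\,\chi(\delta)\,\delta^{1/(2d)}$ if
$\eta_{\min}\ge\delta^{1/(2d)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e.pi},
\begin{equation}\label{e.slice}
\pi_{d-1}(\delta/t)\le\min\{1,\chi(\delta)/t\}\qquad\text{for }0<t\le1 .
\end{equation}
Let $0<r\le\eta_i$. If $2\|w_i\|<r$, then $2\|w_i+y_i\|\ge\eta_i$. If in addition
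$w+y\in H_\delta$, then $\prod_{j\ne i}2\|w_j+y_j\|<\delta/\eta_i$. Therefore
\begin{equation}\label{e.arm}
\big|\{w:\ 2\|w_i\|<r,\ w+y\in H_\delta\}\big|\le r\,\pi_{d-1}(\delta/\eta_i)
\le r\min\{1,\chi(\delta)/\eta_i\}.
\end{equation}
The set of $w\in H_\delta$ with $2\|w_i\|\ge\eta_i$ for all $i$ has measure
$v(\delta,\eta)$. So \eqref{e.arm} with $r=\eta_i$ proves (a). Part (b) follows
from (a), because \eqref{e.slice} gives
\[
v(\delta,\eta)\le\int_{\eta_i}^1\pi_{d-1}(\delta/t)\id t
\le\chi(\delta)\log(1/\eta_i).
\]
Each $w\in H_\delta$ has a coordinate with $2\|w_i\|<\delta^{1/d}$, so (c)
follows from \eqref{e.arm} with $r=\delta^{1/d}$.
\end{proof}

For irrational $t\in(0,1/2)$, let $a_1,a_2,\dots$ be the partial quotients of
$t$. Let $q_0=1$, $q_1=a_1=\lfloor1/t\rfloor$ and
$q_{l+1}=a_{l+1}q_l+q_{l-1}$ be the denominators of its convergents. We use two
classical facts, for which see \cite{Khi}. First, $\|nt\|>1/(2q_l)$ for
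$0<n<q_l$. Second, under Lebesgue measure the conditional probability that
$a_{l+1}=r$, given $a_1,\dots,a_l$, is at most $2/r^2$. Define the Brjuno sum
\[
B(t)=\sum_{l\ge1}\frac{\log q_{l+1}}{q_l}.
\]
If $2^{j+2}\ge q_1$, let $q(j,t)$ be the largest $q_l$ not exceeding $2^{j+2}$.
The integrability of Brjuno sums is studied in \cite{MMY}. We need the local form
in part (b) below, and include its proof.

\begin{lem}\label{l.cf}
\begin{enumerate}
\item[(a)] If $j\in\N_0$, $2^{j+2}\ge q_1$ and $\epsilon>0$, then
\[
\#\{n:\ 2^j\le n<2^{j+1},\ \|nt\|<\epsilon\}
\le5\cdot2^j\Big(4\epsilon+\frac1{q(j,t)}\Big).
\]
\item[(b)] For each $\lambda>0$ there is $m_0$ such that the averages of
$\e^{\lambda B}$ over the intervals $(\frac1{m+1},\frac1m)$, $m\ge m_0$, are
bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q=q(j,t)$. The range of $n$ is covered by at most
$2^j/q+1\le5\cdot2^j/q$ runs of $q$ consecutive integers. Within a run, the
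points $nt\in\T$ are $1/(2q)$-separated, so at most $4\epsilon q+1$ of them
satisfy $\|nt\|<\epsilon$. This proves (a).

On the interval in (b) we have $a_1=m$. Since $q_{l+2}\ge2q_l$, it follows that
$q_l\ge m2^{l/2-1}$. Using also $q_{l+1}\le2a_{l+1}q_l$, we get
$B(t)\le C+\sum_{l\ge1}q_l^{-1}\log a_{l+1}$. Let $\omega_l$ be proportional to
$2^{-l/2}$, with $\sum_{l\ge1}\omega_l=1$. If $m$ is large, then
$\lambda/q_l\le\omega_l/2$ for all $l\ge 1$, and Jensen's inequality gives
\[
\e^{\lambda B(t)}\le\e^{\lambda C}\sum_{l\ge1}\omega_l\,a_{l+1}^{1/2}.
\]
The average of $a_{l+1}^{1/2}$ over the interval is at most
$2\sum_r r^{-3/2}$, and (b) follows.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

The theorem is the combination of Proposition~\ref{p.div}, which treats the
divergent integral, and Proposition~\ref{p.conv}, which treats the convergent
one.

\subsection{The divergence case}

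Fix integers $N,J\ge1$ with $N\le2^J$. Let $X$ be the set of closed dyadic cubes
of side $2^{-J}$ in $[0,1]^d$, which we identify with $\{0,\dots,2^J-1\}^d$. A
\emph{block of type} $j\in\{0,\dots,J\}^d$ is the set of all cubes contained in
some product of dyadic intervals of lengths $2^{-j_1},\dots,2^{-j_d}$. Every
non-empty $F\subset X$ lies in a smallest block, whose type we call $k(F)$. There
is exactly one block containing $F$ of each type $j\le k(F)$, and there are no
others.

To each block $R$ of type $j$ we assign the rate
\[
r_n(R)=\Big|\Big\{z\in(0,1]^d:\ z_1\cdots z_d<\Psi_n,\
\min\{l\in\N_0:n2^{-l}\le z_i\}=j_i\text{ for all }i\Big\}\Big| .
\]
Summing over the types $j\le k(F)$, we find that
\begin{equation}\label{e.rates}
\sum_{R\supset F}r_n(R)=v\big(\Psi_n,n2^{-k(F)}\big)\le p_n .
\end{equation}
Let $\xi_{n,R}$ be independent Poisson variables with means $r_n(R)$, also
independent of $(\gamma_n)$. Let $E_n'\subset X$ be the union of the blocks $R$
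with $\xi_{n,R}\ge1$. Let $\hat E_n\subset X$ be the set of cubes contained in
$E_n$. In the next two lemmas, unions and sums over $n$ run over
$N\le n\le2^J$.

\begin{lem}\label{l.compare}
We have
$\Pm\big(\bigcup_n\hat E_n=X\big)\ge\Pm\big(\bigcup_nE_n'=X\big)-\sum_np_n^2$.
\end{lem}

\begin{proof}
We first show that every $F\subset X$ satisfies
\begin{equation}\label{e.contain}
\Pm(F\subset E_n')\le\Pm(F\subset\hat E_n)+p_n^2 .
\end{equation}
We may assume that $F$ is non-empty. By \eqref{e.rates} and Lemma~\ref{l.box},
the probability that $\xi_{n,R}\ge1$ for some $R\supset F$ is at most
$\Pm(F\subset\hat E_n)$. Now fix $x\in F$ and, for each block $R\ni x$ that does
not contain $F$, fix $y_R\in F\setminus R$. Suppose that $F\subset E_n'$, but
$\xi_{n,R}=0$ for all $R\supset F$. Then there are blocks $R\ni x$ and
$R'\ni y_R$, necessarily distinct, with $\xi_{n,R}\ge1$ and $\xi_{n,R'}\ge1$. By
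\eqref{e.rates}, this has probability at most
\[
\sum_{R\ni x,\ R\not\supset F}r_n(R)\sum_{R'\ni y_R}r_n(R')\le p_n^2,
\]
which proves \eqref{e.contain}.

Now replace $E_n'$ by $\hat E_n$ in the union, one index at a time. At the step
with index $n$, condition on the other sets in the current union, and let $F$ be
the part of $X$ that they leave uncovered. It is independent of $E_n'$ and
$\hat E_n$. By \eqref{e.contain}, the step lowers the probability of covering $X$
by at most $p_n^2$.
\end{proof}

\begin{lem}\label{l.tree}
We have
\[
\Pm\Big(\bigcup_nE_n'\ne X\Big)\le
64^d\,\e^N\Big(\sum_{0\le k\le J\one}2^{-\sigma(k)}\e^{\Phi(2^{-k})}\Big)^{-1}.
\]
\end{lem}

\begin{proof}
Call $x\in X$ \emph{vacant} if it is not in $\bigcup_nE_n'$. Put
\[
K(x,y)=\exp\Big(\sum_n\sum_{R\supset\{x,y\}}r_n(R)\Big),\qquad
\En=\frac1{\#X}\sum_{y\in X}K(x,y).
\]
By symmetry, neither $\En$ nor $\theta=\Pm(x\text{ is vacant})$ depends on $x$.
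For $0\le k\le J\one$, the proportion of $y$ with $k(\{x,y\})=k$ is at least
$2^{-\sigma(k)-d}$. For such $y$, \eqref{e.rates} gives
$K(x,y)\ge\exp(\Phi(2^{-k})-N)$, since indices $n>2^J$ do not contribute to
$\Phi(2^{-k})$. It therefore suffices to show that
\begin{equation}\label{e.cap}
\Pm(\text{some }x\text{ is vacant})\le32^d/\En .
\end{equation}

Let $Z$ be the number of vacant cubes divided by $\theta\,\#X$. The probability
that both $x$ and $y$ are vacant is $\theta^2K(x,y)$, so $\E Z^2=\En$. Let
$\mathcal F_x$ be generated by the $\xi_{n,R}$ for which the least element of
$R$, in the coordinatewise order, is $\le x$. Let $\mathcal G^i_t$ be generated
by those for which the $i$th coordinate of this element is $\le t$. By
independence, conditioning on $\mathcal F_x$ is the same as conditioning
successively on $\mathcal G^1_{x_1},\dots,\mathcal G^d_{x_d}$. Applying Doob's
$L^2$ inequality $d$ times, we obtain Cairoli's inequality
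\begin{equation}\label{e.cairoli}
\E\max_{x\in X}\E[Z\mid\mathcal F_x]^2\le4^d\,\En .
\end{equation}
If $y\ge x$, a block containing $y$ has least element $\le x$ if and only if it
contains $x$. So on the event that $x$ is vacant,
$\Pm(y\text{ is vacant}\mid\mathcal F_x)=\theta K(x,y)$, and hence
\[
\E[Z\mid\mathcal F_x]\ge\frac1{\#X}\sum_{y\ge x}K(x,y).
\]
Let $X^+$ be the set of $x$ for which the right-hand side is at least
$2^{-d}\En$. By \eqref{e.cairoli} and Markov's inequality,
\[
\Pm(\text{some }x\in X^+\text{ is vacant})\le16^d/\En .
\]
For each $x$, one of the $2^d$ closed orthants with vertex $x$ carries at least
a fraction $2^{-d}$ of $\sum_yK(x,y)$. Thus the $2^d$ images of $X^+$ under
reflections of the coordinates cover $X$. The model is invariant under these
reflections, and \eqref{e.cap} follows.
\end{proof}

\begin{prop}\label{p.div}
If $\psi$ is eventually non-increasing and $I_0(\psi)=\infty$, then
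$\U(\psi)=\emptyset$ almost surely.
\end{prop}

\begin{proof}
Suppose first that $\sum p_n^2<\infty$. Combine Lemmas~\ref{l.compare}
and~\ref{l.tree}, and let $J\to\infty$. By \eqref{e.dyadic} we get
\[
\Pm\Big(\bigcup_{n\ge N}E_n=\T^d\Big)\ge1-\sum_{n\ge N}p_n^2 .
\]
As $N\to\infty$, the events on the left decrease to $\{\U(\psi)=\emptyset\}$,
which therefore has probability $1$.

In general, define $\tilde\psi$ by $\tilde\Psi_n=\min\{\Psi_n,n^{-2/3}\}$. Then
$\U(\psi)\subset\U(\tilde\psi)$, and $\sum\tilde p_n^{\,2}<\infty$ by
\eqref{e.pi}. It remains to check that $I_0(\tilde\psi)=\infty$. This is clear if
$\Psi_n\le n^{-2/3}$ for all large $n$. Otherwise, by monotonicity, there are
arbitrarily large $M$ such that $\tilde p_n\ge\tilde\Psi_n\ge M^{-2/3}$ for
$M/2\le n\le M$. For these $M$, \eqref{e.point} and \eqref{e.sum} give
$I_0(\tilde\psi)\ge M^{-2d}\exp(M^{1/3}/2-d)$, and the right-hand side is
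unbounded.
\end{proof}

\subsection{The convergence case}

Throughout this subsection, $\psi$ is eventually non-increasing and
$I_0(\psi)<\infty$. By \eqref{e.point} and \eqref{e.sum},
\begin{equation}\label{e.growth}
\sum_{n\le M}p_n\le C\log M\qquad\text{for }M\ge2 .
\end{equation}
Monotonicity then gives $p_n\le C(\log n)/n$ for large $n$. In particular
$\sum p_n^2<\infty$. We replace $\psi(n)$ by $\psi(n_0)$ for $n<n_0$, where $n_0$
is large. We may thus assume that $\psi$ is non-increasing, and that
\begin{equation}\label{e.small}
\Psi_n\le p_n\le\min\{n^{-1/2},1/2\}\qquad\text{for all }n .
\end{equation}
Indices with $\Psi_n=0$ contribute nothing below and are ignored. Since
$\log(1/\Psi_n)\ge\frac12\log n$, it follows from \eqref{e.pi} that
\begin{equation}\label{e.chi}
\chi(\Psi_n)\le Cp_n/\log n\qquad\text{for }n\ge2 .
\end{equation}

The next lemma compares the sum of the two-point functions with $\Phi$.

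\begin{lem}\label{l.kernel}
There is a constant $C_1$ with the following property. Let $k\in\N^d$ with
$k_{\min}\ge3$, and let $h\in\R^d$ have irrational coordinates with
$2^{-k_i}<|h_i|\le2^{1-k_i}$. Then
\[
\sum_{n\ge1}G(\Psi_n,nh)\le\Phi(2^{-k})+
C_1\Big(1+\log\frac{k_{\max}}{k_{\min}}+\sum_{i=1}^dB(|h_i|)\Big).
\]
\end{lem}

\begin{proof}
Write $g_n=G(\Psi_n,nh)$. We consider three ranges of $n$.

\smallskip
\emph{The range $n<2^{k_{\min}-2}$.} Here $\|nh_i\|=n|h_i|\ge n2^{-k_i}$ for all
$i$. By Lemma~\ref{l.overlap}(a),
\[
g_n\le v(\Psi_n,n2^{-k})+d\min\{n2^{1-k_{\min}},\chi(\Psi_n)\}.
\]
The first terms sum to at most $\Phi(2^{-k})$. The second terms with
$n\le2^{k_{\min}/2}$ sum to at most $2d$. By \eqref{e.chi} and \eqref{e.growth},
the remaining second terms sum to at most
$Ck_{\min}^{-1}\sum_{n\le2^{k_{\min}}}p_n\le C$.

\smallskip
For larger $n$ we use the intervals $D_j=\{n:2^j\le n<2^{j+1}\}$, $j\ge1$. Put
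$m_j=2^jp_{2^j}$. By monotonicity and \eqref{e.growth},
\begin{equation}\label{e.mj}
\sum_{j=1}^Mm_j\le CM\qquad\text{for }M\ge1 .
\end{equation}
If $j\ge k_i-2$, then $2^{j+2}>1/|h_i|$, so Lemma~\ref{l.cf}(a) applies to
$t=|h_i|$. The indices $j$ with $q(j,|h_i|)=q_l$ satisfy $2^j<q_{l+1}$. Hence
\eqref{e.mj} implies
\begin{equation}\label{e.brjuno}
\sum_{j\ge k_i-2}\frac{m_j}{q(j,|h_i|)}\le CB(|h_i|).
\end{equation}

\smallskip
\emph{The range $n\in D_j$ with $k_{\min}-2\le j<k_{\max}-2$.} Choose $i$ with
$k_i=k_{\min}$. Recall that $g_n\le p_n$ and $\|nh_i\|\le1/2$. Together with
Lemma~\ref{l.overlap}(b) and \eqref{e.chi}, this gives
\[
g_n\le C\,\frac{p_{2^j}}{j}\min\Big\{j,\log\frac1{\|nh_i\|}\Big\}.
\]
Therefore, by Lemma~\ref{l.cf}(a),
\[
\sum_{n\in D_j}g_n\le C\,\frac{p_{2^j}}j\int_0^j
\#\{n\in D_j:\|nh_i\|<\e^{-r}\}\id r
\le C\Big(\frac{m_j}j+\frac{m_j}{q(j,|h_i|)}\Big).
\]
By \eqref{e.mj}, the sum of $m_j/j$ over any interval $M\le j<2M$ is at most $C$.
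Using also \eqref{e.brjuno}, we see that this range contributes at most
$C(1+\log(k_{\max}/k_{\min})+B(|h_i|))$.

\smallskip
\emph{The range $n\in D_j$ with $j\ge k_{\max}-2$.} Put
$\epsilon_j=2^{-j/(4d)}$, so that $\Psi_n^{1/(2d)}\le\epsilon_j$ by
\eqref{e.small}. If $\|nh_i\|\ge\epsilon_j$ for all $i$, then
Lemma~\ref{l.overlap}(c) and \eqref{e.chi} give $g_n\le C\epsilon_jp_{2^j}$. For
the other $n\in D_j$ we use $g_n\le p_{2^j}$, and count them with
Lemma~\ref{l.cf}(a). This yields
\[
\sum_{n\in D_j}g_n\le Cm_j\Big(\epsilon_j+\sum_{i=1}^d\frac1{q(j,|h_i|)}\Big).
\]
By \eqref{e.mj} and \eqref{e.brjuno}, the sum over $j$ is at most
$C(1+\sum_iB(|h_i|))$.
\end{proof}

The \emph{$s$-energy} of a measure $\mu$ is
$\iint|x-y|^{-s}\mu(\mathrm dx)\mu(\mathrm dy)$. The information on energies in
the following proposition is needed for Theorem~\ref{t.const}.

\begin{prop}\label{p.conv}
Let $\psi$ be eventually non-increasing, with $I_0(\psi)<\infty$. Almost surely
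there is a non-zero finite Borel measure, carried by $\U(\psi)$, which has finite
$s$-energy for every $s\in[0,d)$ with $I_s(\psi)<\infty$. In particular,
$\U(\psi)\neq\emptyset$ almost surely.
\end{prop}

\begin{proof}
Take $m_0$ from Lemma~\ref{l.cf}(b) with $\lambda=C_1$, and fix $k_0\ge3$ with
$2^{k_0-1}\ge m_0$. Let $Q=[0,2^{1-k_0}]^d$, and let $s$ satisfy
$I_s(\psi)<\infty$. We claim that
\begin{equation}\label{e.finite}
\int_{Q-Q}|h|^{-s}\exp\Big(\sum_{n\ge1}G(\Psi_n,nh)\Big)\id h<\infty .
\end{equation}
For $k_i\ge k_0$, the interval $(2^{-k_i},2^{1-k_i}]$ is a union of intervals
$(\frac1{m+1},\frac1m]$ with $m\ge m_0$. So by Lemmas~\ref{l.kernel}
and~\ref{l.cf}(b), the integral in \eqref{e.finite} is at most
\begin{equation}\label{e.weighted}
C\sum_{k\ge k_0\one}2^{\,sk_{\min}-\sigma(k)}\,\e^{\Phi(2^{-k})}
\Big(\frac{k_{\max}}{k_{\min}}\Big)^{C_1}.
\end{equation}
To remove the last factor, put $k_i'=\min\{k_i,2k_{\min}\}$ and $l=k-k'$. Then
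$k'_{\min}=k_{\min}$ and $k_{\max}/k_{\min}\le2+\sigma(l)$. Only the indices
$n\le2^{k_{\min}}$ contribute to $\Phi(2^{-k})$, so \eqref{e.lip} gives
\[
\Phi(2^{-k})\le\Phi(2^{-k'})+d\sum_{n\le2^{k_{\min}}}n2^{-2k_{\min}}
\le\Phi(2^{-k'})+d .
\]
The pair $(k',l)$ determines $k$. Hence, by \eqref{e.dyadic}, the expression
\eqref{e.weighted} is at most
\[
C\,I_s(\psi)\sum_{l\in\N_0^d}2^{-\sigma(l)}(2+\sigma(l))^{C_1}<\infty ,
\]
which proves \eqref{e.finite}.

For $N\le M$ define a random measure on $Q$ by
\[
\mu_{N,M}(\mathrm dx)=\prod_{n=N}^M\frac{1\{x\notin E_n\}}{1-p_n}\id x .
\]
The integral of a non-negative continuous function against $\mu_{N,M}$ is a
non-negative martingale in $M$. So, almost surely, $\mu_{N,M}$ converges weakly
to a finite measure $\mu_N$ as $M\to\infty$. The sets $E_n$ are open, so $\mu_N$
is carried by $Q\setminus\bigcup_{n\ge N}E_n\subset\U(\psi)$. With
$g_n=G(\Psi_n,n(y-x))\le p_n\le1/2$, we have
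\[
\frac{\Pm(x\notin E_n,\ y\notin E_n)}{(1-p_n)^2}
=1+\frac{g_n-p_n^2}{(1-p_n)^2}\le\exp(g_n+6p_n^2).
\]
Since $\sum p_n^2<\infty$, \eqref{e.finite} shows that the expected $s$-energy of
$\mu_{N,M}$ is bounded in $M$. Energy is lower semicontinuous under weak
convergence, so by Fatou's lemma $\mu_N$ has finite $s$-energy almost surely.
Energy is also monotone in $s$, so this holds for all admissible $s$ at once.

The case $s=0$ says that the martingale $\mu_{N,M}(Q)$ is bounded in $L^2$. Thus
$\E\mu_N(Q)=|Q|$ and $\Pm(\mu_N\ne0)>0$. The event $\{\mu_N\ne0\}$ depends only
on $(\gamma_n)_{n\ge N}$, and it increases with $N$ because
$\mu_{N,M}\le2\mu_{N+1,M}$. The union of these events is therefore a tail event
of positive probability. By Kolmogorov's zero--one law, almost surely some
$\mu_N$ is non-zero.
\end{proof}

\section{The optimal constant}\label{s.const}

To prove Theorems~\ref{t.const} and~\ref{t.fine}, we evaluate $\Phi$ up to a
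bounded error for $\psi$ of the critical order. In the variables $h=\e^{-u}$,
\begin{equation}\label{e.Iu}
I_s(\psi)=\int_{[0,\infty)^d}
\exp\big(su_{\min}+\Phi(\e^{-u})-\sigma(u)\big)\id u .
\end{equation}
Since $\Phi(\e^{-u})\le\e^{u_{\min}}$, a region where $u_{\min}$ is bounded makes
a finite contribution. We may therefore assume below that $u_{\min}$ is large.

Let $S$ be uniform on the simplex $\{z\in[0,1]^d:\sigma(z)=1\}$, and put
\[
\tau(u)=\min_{1\le i\le d}\frac{u_i}{1+S_i},\qquad\phi(u)=\E\,\tau(u).
\]
Clearly $u_{\min}/2\le\tau(u)\le u_{\min}$. The function $\phi$ is concave,
symmetric and homogeneous of degree one. Averaging over permutations of the
coordinates, we get
\begin{equation}\label{e.concave}
\phi(u)\le\phi(\one)\,\sigma(u)/d .
\end{equation}

\begin{lem}\label{l.kappa}
The constant in \eqref{e.kappa} satisfies $\kappa_d=d!/(2^d\phi(\one))$.
\end{lem}

\begin{proof}
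We have $\phi(\one)=\E[1/(1+S_{\max})]$ and
$\Pm(S_1>t,\dots,S_k>t)=(1-kt)_+^{d-1}$. By inclusion--exclusion, $S_{\max}$ has
density
\[
d(d-1)\sum_{k=1}^d(-1)^{k-1}\binom{d-1}{k-1}(1-kt)^{d-2}\,1\{0<t<1/k\}.
\]
Moreover,
\[
\int_0^{1/k}\frac{(1-kt)^{d-2}}{1+t}\id t
=\int_0^1\frac{y^{d-2}}{k+1-y}\id y
=(k+1)^{d-2}\log\Big(1+\frac1k\Big)-P(k),
\]
where $P$ is a polynomial of degree less than $d-1$. The alternating sum is a
difference of order $d-1$, so it annihilates $P$. The lemma follows.
\end{proof}

\begin{lem}\label{l.asymp}
Suppose that $\psi(n)\asymp1/(n(\log n)^{d-1})$ for large $n$, and let
$\Lambda(t)=\sum_{n\le\e^t}p_n$. For $u_{\min}$ large, put
$\ell=(d-1)\log u_{\min}$ and $T=\tau(u+\ell\one)-\ell$. Then
$u_{\min}/3\le T\le u_{\min}$, $|T-\tau(u)|\le\ell$, and
\[
\Phi(\e^{-u})=\E\,\Lambda(T)+O(1).
\]
\end{lem}

\begin{proof}
The bounds on $T$ follow from $1\le1+S_i\le2$. A uniform point $z\in[0,1]^d$ can
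be written as $z=\e^{-YS}$, where $Y$ is independent of $S$ and has tail
$\bar F(r)=\Pm(Y>r)=\pi_d(\e^{-r})$. Put
\[
\lambda_n=\log(1/\Psi_n),\qquad\rho_n=\min_i\frac{u_i-\log n}{S_i}.
\]
The conditions $z_1\cdots z_d<\Psi_n$ and $z\ge n\e^{-u}$ say that
$\lambda_n<Y\le\rho_n$. As $p_n=\bar F(\lambda_n)$, we obtain
\begin{equation}\label{e.rep}
\Phi(\e^{-u})=\E\sum_{n\ge1}\big(p_n-\bar F(\rho_n)\big)_+ .
\end{equation}
Fix $S$. By the definition of $T$, we have $u_i-T\ge S_i(T+\ell)$ for all $i$,
with equality for some $i$. Hence $\rho_n\ge T+\ell$ if $n\le\e^T$, and
$\rho_n\le T+\ell$ if $n>\e^T$.

By \eqref{e.pi}, the terms of \eqref{e.rep} with $n\le\e^T$ have a sum which
differs from $\Lambda(T)$ by at most
\[
\e^T\bar F(T+\ell)\le\e^{-\ell}(1+T+\ell)^{d-1}\le C .
\]
A term with $n>\e^T$ vanishes unless $\lambda_n<T+\ell$. For such $n$,
\[
\lambda_n\ge\log n+(d-1)\log\log n-C\ge\log n+\ell-C ,
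\]
so only $n\le\e^{T+C}$ can contribute. Since $p_n\le C/n$, these terms sum to at
most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.const}]
For $a>0$ let $\psi_a(n)=a/(n(\log n)^{d-1})$ and $A=2^da/(d-1)!$. Then
\begin{equation}\label{e.incl}
\{L>a\}\subset\U(\psi_a)\subset\{L\ge a\},
\end{equation}
and $A\phi(\one)=da/\kappa_d$ by Lemma~\ref{l.kappa}. From \eqref{e.pi} we get
\begin{align*}
p_n&=\frac An\Big(1+\frac{(d-1)^2\log\log n+O(1)}{\log n}\Big),\\
\Lambda(t)&=At+\frac{A(d-1)^2}2\log^2t+O(\log t).
\end{align*}
Lemma~\ref{l.asymp} now gives
\begin{equation}\label{e.Phia}
\Phi(\e^{-u})=A\phi(u)+\frac{A(d-1)^2}2\log^2u_{\min}+O(\log u_{\min}).
\end{equation}
For $a=\kappa_d$, this shows that $\Phi(\e^{-t}\one)-dt\to\infty$ as
$t\to\infty$. So $I_0(\psi_a)=\infty$ by \eqref{e.point}, and part (i) follows
from Theorem~\ref{t.main}.

We turn to (ii), starting with the upper bound. Let $0<a<\kappa_d$ and fix $N$.
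By Lemma~\ref{l.box} and \eqref{e.Phia}, the expected number of dyadic cubes of
side $2^{-J}$ that meet $\T^d\setminus\bigcup_{n\ge N}E_n$ is at most
\[
2^{dJ}\exp\big(N-\Phi(2^{-J}\one)\big)\le C\e^N2^{Jd(1-a/\kappa_d)}.
\]
By Markov's inequality and the Borel--Cantelli lemma, this set almost surely has
dimension at most $d(1-a/\kappa_d)$. So does the union of these sets over $N$,
which is $\U(\psi_a)$. Applying this to rational $a$ and using \eqref{e.incl}, we
conclude that almost surely
\begin{equation}\label{e.upper}
\dim\{L\ge a\}\le d(1-a/\kappa_d)\qquad\text{for all }a\in(0,\kappa_d].
\end{equation}
In particular $\{L>0\}$ is a Lebesgue null set, which settles the case $a=0$.

Next, let $0<a<\kappa_d$ and $0\le s<d(1-a/\kappa_d)$. By \eqref{e.concave} and
\eqref{e.Phia}, the exponent in \eqref{e.Iu} is at most
\[
\Big(\frac sd+\frac a{\kappa_d}-1\Big)\sigma(u)+C\log^2u_{\min},
\]
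so $I_s(\psi_a)<\infty$. By Proposition~\ref{p.conv}, almost surely $\{L\ge a\}$
carries a non-zero measure $\mu$ which has finite $s$-energy for all such $s$. A
measure of finite $s$-energy gives no mass to Borel sets of dimension less than
$s$, see \cite[Chapter~8]{Mat}. So \eqref{e.upper} implies that
$\mu(L\ge a')=0$ for all $a'>a$. Thus $\mu$ is carried by $\{L=a\}$, and this set
has dimension at least $d(1-a/\kappa_d)$.

It remains to show that $\{L=\kappa_d\}$ is non-empty. Let $a=\kappa_d$ and
$\psi(n)=(1-(\log n)^{-1/2})\psi_a(n)$, which is eventually decreasing. For this
function, \eqref{e.pi} gives $\Lambda(t)=At-2A\sqrt t+O(\log^2t)$. By
Lemma~\ref{l.asymp} and \eqref{e.concave},
\[
\Phi(\e^{-u})\le\min\{\sigma(u),Au_{\min}\}-c\sqrt{u_{\min}}+C .
\]
If $\sigma(u)\ge2Au_{\min}$, then $\Phi(\e^{-u})-\sigma(u)\le C-\sigma(u)/2$.
Otherwise $\Phi(\e^{-u})-\sigma(u)\le C-c\sqrt{\sigma(u)}$. Hence
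$I_0(\psi)<\infty$, and $\U(\psi)$ is almost surely non-empty. Each of its points
has $L\ge\kappa_d$, and equality holds by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fine}]
Let $A=4\kappa_2=1/\log(4/3)$, so that $\Psi_n=A/(n(\log n+\log\log n+b))$. Then
\[
p_n=\Psi_n\Big(1+\log\frac1{\Psi_n}\Big)
=\frac An\Big(1+\frac{1-\log A-b}{\log n}
+O\Big(\frac{\log\log n}{\log^2n}\Big)\Big),
\]
and therefore $\Lambda(t)=At+A(1-\log A-b)\log t+O(1)$. Put
$\ell=\log u_{\min}$ and $w=u+\ell\one$. In Lemma~\ref{l.asymp} we have
$\E T=\phi(w)-\ell$ and $\log T=\ell+O(1)$. Consequently,
\begin{equation}\label{e.fine}
\Phi(\e^{-u})-\sigma(u)=\big(2-A(\log A+b)\big)\ell
-\big(\sigma(w)-A\phi(w)\big)+O(1).
\end{equation}
By homogeneity, $\sigma(w)-A\phi(w)=\sigma(w)f(w_1/\sigma(w))$, where
$f(y)=1-A\phi(y,1-y)$. For $1/3\le y\le2/3$,
\[
\phi(y,1-y)=\int_0^1\min\Big\{\frac y{1+r},\frac{1-y}{2-r}\Big\}\id r
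=y\log\frac2{3y}+(1-y)\log\frac2{3(1-y)},
\]
since the two terms in the minimum cross at $r=3y-1$. On this interval we thus
have
\[
f(y)=A\big(\log2+y\log y+(1-y)\log(1-y)\big)\asymp(y-1/2)^2 .
\]
As $f$ is convex and at most $1$, the relation $f(y)\asymp(y-1/2)^2$ extends to
$[0,1]$.

By symmetry it suffices to integrate over $u=(t+r,t)$ with $r\ge0$ and $t$ large.
There $\sigma(w)-A\phi(w)\asymp r^2/(t+r)$, and
$\int_0^\infty\exp(-cr^2/(t+r))\id r\asymp\sqrt t$ for each fixed $c>0$. By
\eqref{e.Iu} and \eqref{e.fine}, $I_0(\psi)=\infty$ if and only if
\[
\int_1^\infty t^{\,5/2-A(\log A+b)}\id t=\infty .
\]
This holds exactly when $A(\log A+b)\le7/2$, that is, when
$b\le\frac72\log\frac43+\log\log\frac43$. The result now follows from
Theorem~\ref{t.main}.
\end{proof}

\remark By \eqref{e.fine}, the first moment bound
$2^{2J}\exp(-\Phi(2^{-J}\one))$ for the number of uncovered squares tends to zero
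only when $b<2\log\frac43+\log\log\frac43$. For the remaining values of $b$ up to
the threshold, this bound is not enough, and the covering comes from
Lemmas~\ref{l.compare} and~\ref{l.tree}.

\end{document}
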